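\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inde}{index}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
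\newcommand{\cM}{\mathcal{M}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\tG}{\widetilde{\Gamma}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the descendant tropical correspondence]{A short proof of the descendant tropical correspondence for toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mandel and Ruddat showed that the non-superabundant part of a descendant log Gromov--Witten invariant of a toric variety is a weighted count of tropical curves. We give a short proof of their theorem, in every genus and dimension and for arbitrary interior and boundary incidence conditions. The log maps with a given stabilized domain and a given tropicalization are the solutions of the linear system defining the tropical curve, written multiplicatively, so one determinant counts them. The argument yields an identity of cycles on the moduli space of curves.
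\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mikhalkin's correspondence theorem \cite{Mi} expresses the number of curves of given degree and genus through general points of a toric surface as a weighted number of tropical curves. Nishinou and Siebert \cite{NS} proved its analogue for rational curves in toric varieties of every dimension by degenerating the target. Mandel and Ruddat \cite{MR} extended the degeneration method to log Gromov--Witten invariants of any genus, with $\psi$-classes and with arbitrary incidence conditions in the interior or on the boundary. In this generality the tropical count computes the non-superabundant part of the invariant. This article gives a short proof of their theorem, based on three observations.
\begin{itemize}
\item Over a sufficiently ramified log point, a log map from a curve with rational components is given by a point of the torus for each component and a smoothing parameter for each node. These satisfy the linear equations of the tropical curve, written multiplicatively. One determinant therefore counts the maps and their log structures together.
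\item If we push forward to the moduli space of curves before inserting $\psi$-classes, a dimension count leaves only the rigid tropical curves. Each contributes a multiple of a boundary stratum, and the multiple can be computed over one general point of the stratum.
\item On a stratum of the degenerate target, the class of an incidence condition is determined by its tropical weights. Arbitrary cycles are then no harder than orbits of subtori.
\end{itemize}

The proof in \cite{MR} starts from a polyhedral decomposition containing all the relevant tropical curves and shows that the contributing maps are torically transverse. It then describes the space of underlying pre-log curves, cuts it by general representatives of the $\psi$-classes, counts log structures using \cite[Prop.~7.1]{NS}, and studies automorphisms. Non-affine conditions are added in a second pass. Here these steps are replaced by the count in Proposition~\ref{count} and the toric Lemma~\ref{incidence}. We use no result of \cite{MR} or \cite{NS} and no gluing formula. Our input from log Gromov--Witten theory is the foundational material that defines the invariants, which we state in \S\ref{moduli}.

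Most of the ingredients have appeared before. The closest work is that of Tyomkin \cite{Ty}, who treats trivalent curves and subtorus conditions by means of toric stacks. Our lattice map $\Theta_\Gamma$, and the idea of reading it with several coefficient groups, are essentially his. Similar lattice maps govern the gluing formulas of Parker \cite{Pa} and M.~Gross \cite{MGr}. We view a map to a toric variety as a section of the groupified log structure, following Ranganathan and Wise \cite{RW}. The unobstructedness of non-superabundant curves goes back to Nishinou \cite{Ni} and Cheung--Fantini--Park--Ulirsch \cite{CFPU}, and our residue argument is a version of Nishinou's. That the $\psi$-classes come from the moduli space of curves was observed in \cite[Prop.~3.4]{MR}. Lemma~\ref{incidence} is a simple case of the calculus of Minkowski weights \cite{FS}. Our contribution is to arrange these ideas so that the intermediate steps listed above are not needed.

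In genus zero there are short proofs without degeneration, due to Ranganathan \cite{Ra} and A.~Gross \cite{AGr}; see also \cite{RW}. They rely on a global description of the moduli space that is special to genus zero. In higher genus, double ramification cycles give another approach \cite{RU}, which leads to refined descendant counts on surfaces \cite{KSU}. Cela and Koyama \cite{CK} recently proved an enumerative correspondence in genus one that includes superabundant curves. We know of no proof other than the original that covers the whole theorem of \cite{MR}.

To see the mechanism, consider genus one covers of $\PP^1$ of degree $k$, totally ramified over $0$ and $\infty$, with two insertions $\psi[\pt]$. Each tropical curve has two vertices, at prescribed positions $h_1<h_2$, joined by two edges whose weights satisfy $w_1+w_2=k$. Up to constant factors in the second system, the edge lengths $\ell_j$ and the smoothing parameters $\kappa_j$ of the nodes satisfy
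\[
h_2-h_1=w_j\ell_j\qquad\text{and}\qquad a_2/a_1=\kappa_j^{w_j}\qquad (j=1,2),
\]
where the points $a_1,a_2$ of the torus are prescribed by the incidence conditions. There are $w_1w_2$ solutions. Allowing for the symmetry of the two edges, the total is $\frac12\sum_{w_1+w_2=k}w_1w_2=(k^3-k)/12$, the corresponding double Hurwitz number.

\subsection{Statement of the main result}\label{statement}
Fix a lattice $N$ of rank $n\ge1$, a genus $g$, and a degree, that is, a nonzero map $\Delta\colon I\to N$ from a finite set with $\sum_i\Delta(i)=0$. The markings in $I^\circ=\Delta^{-1}(0)$ are called interior, and we fix exponents $\Psi=(s_i)_{i\in I^\circ}$ with $s_i\geq0$. We assume $2g-2+|I|>0$. The one remaining case is treated in Remark~\ref{twopoints}.

For each $i\in I$, let $Z_i^\circ$ be a subvariety of codimension $c_i$, defined over $\kk(t)$, of the torus with cocharacter lattice $N/(N\cap\QQ\Delta(i))$. This is the big torus of the target if $i\in I^\circ$, and that of the boundary divisor in the direction $\Delta(i)$ otherwise. Let $A_i\subset N_\RR$ be the preimage of the tropicalization of $Z_i^\circ$. It is a weighted rational polyhedral complex of pure codimension $c_i$ whose cells are invariant under translation by $\RR\Delta(i)$. If $Z_i^\circ$ is an orbit of a subtorus, then $A_i$ is an affine subspace of weight one. We write $\A=(A_i)_{i\in I}$.

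After replacing $t$ by a power, which dilates $\A$ and does not affect the tropical count, we assume that the affine span of each facet of each $A_i$ contains a point of $N$. We also assume the dimension condition
\begin{equation}\label{dimension}
s+\sum_{i\in I}c_i=d,\qquad\text{where}\quad s:=\sum_{i\in I^\circ}s_i,\quad d:=|I|+(n-3)(1-g).
\end{equation}
Finally, let $\Sigma$ be the fan of a smooth projective toric variety. As in \cite[\S3.1]{MR}, we allow $\Sigma$ to be refined; see Remark~\ref{refine}. The remaining terms in the theorem are defined in \S\ref{tropical} and \S\ref{invariants}.

\begin{thm}[Mandel--Ruddat {\cite[Thm.~1.1]{MR}}]\label{main}
Suppose that $\A$ is generic. There is a log smooth toric degeneration $\cX\to\Aone$ adapted to the incidence conditions, whose general fiber $X$ is the toric variety of a refinement of $\Sigma$. For every such degeneration, the following numbers are equal:
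\begin{enumerate}
\item the non-superabundant part ${}^{\ns}\GW$ of the log Gromov--Witten invariant of $\cX_0$ of genus $g$ and degree $\Delta$, with insertions $[Z_i]\psi^{s_i}$ at the interior markings and $[Z_i]$ at the others, where $Z_i$ is the closure of $Z_i^\circ$;
\item the sum of $\Mult(\Gamma)$ over the non-superabundant stable tropical curves $\Gamma$ of genus $g$ and degree $\Delta$ that satisfy $\A$ and $\Psi$.
\end{enumerate}
The curves in \textup{(2)} are rigid and finite in number, and the common value is a non-negative rational number. If the superabundant part ${}^{\mathrm{s}}\GW$ vanishes, as it does for $g=0$, this value is the log Gromov--Witten invariant of $X$.
\end{thm}

\begin{proof}
The degeneration is constructed in \S\ref{degenerations}, and rigidity and finiteness are proved in \S\ref{conditions}. The equality is Corollary~\ref{numbers}. The last assertion follows from the deformation invariance recalled in \S\ref{counts}.
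\end{proof}

\subsection{Notation}
The ground field $\kk$ is algebraically closed of characteristic zero. Log structures are fine and saturated, and Chow groups have rational coefficients. We write $M$ for the dual of $N$ and $T=N\otimes\kk^*$. The character of $T$ given by $m\in M$ is $\chi^m$, and $\kappa^v:=v\otimes\kappa\in T$ for $v\in N$ and $\kappa\in\kk^*$. For a rational polyhedron $F\subset N_\RR$, we let $L(F)\subset N$ be the lattice of integral vectors parallel to $F$, and we put $T_F=(N/L(F))\otimes\kk^*$.

\section{Tropical curves}\label{tropical}

All tropical curves will have genus $g$ and degree $\Delta$.

\begin{dfn}
A \textbf{type} is a finite connected graph $\Gamma$, with vertices $\Gamma^{[0]}$, compact edges $\Gamma^{[1]}_c$, and unbounded edges $E_i$ attached at vertices $V_i$ for $i\in I$, together with
\begin{itemize}
\item genera $g_V\ge0$ such that $b_1(\Gamma)+\sum_Vg_V=g$;
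\item a slope in $N$ for each oriented edge, which changes sign with the orientation and equals $\Delta(i)$ on $E_i$ oriented outward, such that the outgoing slopes at each vertex sum to zero.
\end{itemize}
We orient each compact edge $E$, from $E^-$ to $E^+$, and call its slope $v_E$. If $v_E\neq0$, we write $v_E=w(E)u_E$ with $u_E$ primitive and $w(E)>0$. A \textbf{tropical curve} is a type together with positions $h_V\in N_\QQ$ and lengths $\ell_E\in\QQ_{>0}$ satisfying
\begin{equation}\label{additive}
h_{E^+}-h_{E^-}-\ell_Ev_E=0\qquad(E\in\Gamma^{[1]}_c).
\end{equation}
These data map each edge affinely to $N_\RR$. The curve is \textbf{stable} if its genus zero vertices have valence at least three. The group $\Aut(\Gamma)$ consists of the graph automorphisms that fix each $E_i$ and preserve all the data.
\end{dfn}

Stable tropical curves are the marked tropical curves of \cite{MR}. The left side of \eqref{additive} defines a map of lattices
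\[
\Theta^\circ_\Gamma\colon N^{\Gamma^{[0]}}\oplus\ZZ^{\Gamma^{[1]}_c}\longrightarrow N^{\Gamma^{[1]}_c}.
\]
Put $\ov(V)=\val(V)-3$ and $\ov(\Gamma)=\sum_V\ov(V)$. If all $g_V$ vanish, then $|\Gamma^{[0]}|=|\Gamma^{[1]}_c|+1-g$ and $\ov(\Gamma)=3g-3+|I|-|\Gamma^{[1]}_c|$. The rank of the source of $\Theta^\circ_\Gamma$ minus that of its target is then
\begin{equation}\label{rank}
n(1-g)+|\Gamma^{[1]}_c|=d-\ov(\Gamma).
\end{equation}

\begin{dfn}
A type or tropical curve is \textbf{non-superabundant} if all $g_V$ vanish and $\Theta^\circ_\Gamma\otimes\QQ$ is surjective.
\end{dfn}

For a tropical curve, surjectivity says that the curves of the same type form a family of dimension \eqref{rank}. So this agrees with \cite[Def.~2.3]{MR}.

\begin{lem}\label{dual}
A type with all $g_V=0$ is non-superabundant if and only if there is no nonzero cycle $(\eta_E)\in H_1(\Gamma,M_\QQ)$ with $\langle\eta_E,v_E\rangle=0$ for all $E\in\Gamma^{[1]}_c$. This property holds if $g=0$, and it is unaffected by subdividing edges. If collapsing some compact edges of a type $\Gamma'$ gives a non-superabundant type $\Gamma$, both of genus $g$, then $\Gamma'$ is non-superabundant.
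\end{lem}

\begin{proof}
The cycles in question form the kernel of the transpose of $\Theta^\circ_\Gamma\otimes\QQ$. This proves the criterion and the next two claims. For the last, $g=b_1(\Gamma)\le b_1(\Gamma')\le g$. So all vertices of $\Gamma'$ have genus zero, and the collapse is an isomorphism on $H_1$. The conditions on a cycle of $\Gamma'$ include those for $\Gamma$.
\end{proof}

\subsection{Incidence and $\psi$-class conditions}\label{conditions}
A stable tropical curve \textbf{satisfies $\A$} if $h_{V_i}\in A_i$ for all $i$, or equivalently if each $E_i$ maps into $A_i$. We then let $F_i$ be the smallest cell of $A_i$ containing $h_{V_i}$, and we define
\begin{align*}
\Theta_\Gamma\colon N^{\Gamma^{[0]}}\oplus\ZZ^{\Gamma^{[1]}_c}&\longrightarrow N^{\Gamma^{[1]}_c}\oplus\bigoplus_{i\in I}N/L(F_i),\\
(h,\ell)&\longmapsto\bigl(\Theta^\circ_\Gamma(h,\ell),\,(h_{V_i})_i\bigr).
\end{align*}
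Regarding $F_i$ as a point of $(N/L(F_i))_\QQ$, we see that $\Gamma$ is a solution of
\begin{equation}\label{system}
\Theta_\Gamma(h,\ell)=\bigl(0,(F_i)_i\bigr).
\end{equation}
We call $\A$ \textbf{generic} if $\Theta_\Gamma\otimes\QQ$ is surjective for every non-superabundant stable $\Gamma$ that satisfies $\A$. The next lemma justifies the name.

\begin{lem}\label{generic}
There are finitely many types of stable tropical curves. The translate $(A_i+\epsilon_i)_i$ is generic for all $(\epsilon_i)\in N_\QQ^I$ outside a finite union of proper affine subspaces.
\end{lem}

\begin{proof}
There are finitely many stable graphs, so we must bound the slopes. Let $m\in M$, and suppose $\langle m,v_E\rangle>0$. Sum the outgoing slopes over the set of vertices with $\langle m,h_V\rangle\le\langle m,h_{E^-}\rangle$. Every compact edge leaving this set, including $E$, pairs positively with $m$. Hence $\langle m,v_E\rangle\le\sum_i|\langle m,\Delta(i)\rangle|$.

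Now fix a non-superabundant type and cells $F_i$ for which $\Theta_\Gamma\otimes\QQ$ is not surjective. The kernel of $\Theta^\circ_\Gamma\otimes\QQ$ then maps to a proper subspace of $\bigoplus_i(N/L(F_i))_\QQ$. It suffices that $(F_i+\epsilon_i)_i$ avoid this subspace, for each of the finitely many choices of type and cells.
\end{proof}

From now on $\A$ is generic. We call a stable tropical curve $\Gamma$ \textbf{rigid} if it is non-superabundant, satisfies $\A$, and has $\ov(\Gamma)=s$.

\begin{lem}\label{rigid}
Every non-superabundant stable $\Gamma$ that satisfies $\A$ has $\ov(\Gamma)\le s$. If $\Gamma$ is rigid, then each $F_i$ is a facet of $A_i$ and $\Theta_\Gamma\otimes\QQ$ is bijective. There are finitely many rigid curves.
\end{lem}

\begin{proof}
By \eqref{dimension} and \eqref{rank}, the kernel of the surjection $\Theta_\Gamma\otimes\QQ$ has dimension
\[
s-\ov(\Gamma)-\sum_i(\codim F_i-c_i),
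\]
and $\codim F_i\ge c_i$. This gives the first two claims. By \eqref{system}, a rigid curve is determined by its type and the cells $F_i$.
\end{proof}

A non-superabundant stable curve \textbf{satisfies $\Psi$} if $\ov(V)\ge\sum_{i\in I^\circ_V}s_i$ for every vertex $V$, where $I_V^\circ=\{i\in I^\circ: V_i=V\}$. If it also satisfies $\A$, then Lemma~\ref{rigid} shows that it is rigid and that all these inequalities are equalities. Its \textbf{multiplicity} is
\begin{equation}\label{mult}
\Mult(\Gamma)=\frac{|\det\Theta_\Gamma|}{|\Aut(\Gamma)|}\prod_{i\in I}w(F_i)\prod_{V\in\Gamma^{[0]}}\langle V\rangle,
\qquad \langle V\rangle=\frac{\ov(V)!}{\prod_{i\in I_V^\circ}s_i!},
\end{equation}
where $w(F_i)$ is the weight of the facet $F_i$.

This is the multiplicity of \cite[Lemma/Def.~2.16 and Def.~4.17]{MR}. Indeed, no $v_E$ vanishes, since $\Theta_\Gamma$ is injective. So $\Theta_\Gamma$ maps $\ZZ^{\Gamma^{[1]}_c}$ into $\bigoplus_E\ZZ u_E$ with index $\prod_Ew(E)$. On the quotients it induces the map
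\[
\Phi\colon N^{\Gamma^{[0]}}\longrightarrow\bigoplus_EN/\ZZ u_E\oplus\bigoplus_iN/L(F_i)
\]
used there, and therefore $|\det\Theta_\Gamma|=\inde(\Phi)\prod_Ew(E)$.

\section{Descendant log Gromov--Witten invariants}\label{invariants}

\subsection{Toric degenerations}\label{degenerations}
A fan with support $N_\RR\times\RR_{\ge0}$ defines a toric variety $\cX$ with a proper map $t\colon\cX\to\Aone$, which is log smooth for the toric log structures. The slice of the fan at height zero is the fan of the general fiber $X$. The slice at height one is a polyhedral decomposition $\cP$ of $N_\RR$. A cell $\sigma\in\cP$ gives an orbit $O_\sigma\subset\cX_0$, whose closure $X_\sigma$ is a complete toric variety of dimension $\codim\sigma$.

Suppose that each nonzero $(\Delta(i),0)$ spans a ray of the fan, and let $\cD_i\subset\cX$ be the corresponding divisor. For $i\in I^\circ$ put $\cD_i=\cX$. Let $Z_i\subset\cD_i$ be the closure of $Z_i^\circ$. We call $\cX$ \textbf{adapted} if, in addition,
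\begin{enumerate}
\item $\cX$ is projective over $\Aone$, and the fan of $X$ refines $\Sigma$;
\item every cell of every $A_i$ is a union of cells of $\cP$;
\item $\cX$ is smooth, or each $Z_i\subset\cD_i$ is regularly embedded.
\end{enumerate}
To obtain an adapted degeneration, cut the half-space by finitely many rational hyperplanes, so that each cone of $\Sigma\times0$, each ray $\RR_{\geq 0}(\Delta(i),0)$, and the closed cone over each cell of each $A_i$ is a union of cones. Then take a projective toric resolution. The degenerations used in \cite{MR} are also adapted. We fix an adapted $\cX$.

By (3), $Z_i$ defines a Chow cohomology class $\alpha_i\in A^{c_i}(\cD_i)$. We use only one property of this class, namely the standard description of tropical weights as intersection numbers: for a cell $\sigma$ of codimension $c_i$ with $X_\sigma\subset\cD_i$,
\begin{equation}\label{weights}
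\deg(\alpha_i\cap[X_\sigma])=
\begin{cases}
w(F)&\text{if $\sigma$ lies in the facet $F$ of $A_i$,}\\
0&\text{if $\sigma\not\subset A_i$.}
\end{cases}
\end{equation}
For a subtorus orbit, $Z_i\cap X_\sigma$ is a reduced point or is empty. For the general case see \cite[Lemmas~2.2 and~2.3]{KP}.\footnote{One applies this reference to the part of $Z_i$ in the big torus of $\cD_i$. In positive height its tropical fan is the cone over the tropicalization of $Z_i^\circ$, and the weights agree by the lattice point assumption in \S\ref{statement}. If $\cX$ is singular, one passes to a toric resolution. Near $t=0$ the class $\alpha_i$ pulls back to that of the strict transform of $Z_i$, since $Z_i$ meets the orbits there properly by (2).}

Let $F$ be a facet of $A_i$ and let $\sigma\subset F$ be a cell. Each $m\in L(F)^\perp\subset M$ takes a constant integer value $m(F)$ on $F$. The monomials $\chi^mt^{-m(F)}$ are invertible along $O_\sigma$ and define a homomorphism
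\[
\pi_F\colon O_\sigma\longrightarrow T_F.
\]
We identify $T_F$ with the big torus of $\PP^{c_i}$.

\begin{lem}\label{incidence}
Suppose $X_\sigma\subset\cD_i$, and let $\nu\colon Y\to X_\sigma$ be a toric resolution.
\begin{enumerate}
\item If $\sigma\not\subset A_i$, then $\nu^*\alpha_i=0$.
\item If the relative interior of $\sigma$ lies in that of a facet $F$ of $A_i$, and $Y$ is chosen so that $\pi_F$ extends to a morphism $Y\to\PP^{c_i}$, then $\nu^*\alpha_i=w(F)\,\pi_F^*[\pt]$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Y$ is a smooth complete toric variety, it suffices to compare degrees on each orbit closure $Y'\subset Y$ of dimension $c_i$. We have $\nu(Y')=X_\tau$ for a cell $\tau\supset\sigma$. So (1) follows from \eqref{weights} and the projection formula.

In (2), the fan of $X_\sigma$ is the star of $\cP$ at $\sigma$. The cells contained in $A_i$ fill out a linear subspace of codimension $c_i$ in this star, namely the kernel of the linear map underlying $\pi_F$. If the cone of $Y'$ lies in this subspace, it spans it. Then $Y'$ maps birationally to both $X_\tau$ and $\PP^{c_i}$, and both degrees are $w(F)$. Otherwise $\tau\not\subset A_i$ and $\pi_F(Y')$ lies in the toric boundary, so both degrees are zero.
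\end{proof}

\subsection{The moduli space}\label{moduli}
Let $\sM$ be the stack of basic stable log maps to $\cX/\Aone$ of genus $g$, with markings $x_i$ of contact orders $\Delta(i)$. The contact orders determine the curve class. We write $\sM_t$ for the fiber over $t\in\Aone$. There are evaluation maps $\ev_i\colon\sM\to\cD_i$ and a stabilization map $\rho\colon\sM\to\Mbar_{g,I}$. For $e\ge1$, let $S_e$ be $\Spec\kk$ with the log structure $\kk^*\times t^{\frac1e\NN}$, mapping to $0\in\Aone$ by $t\mapsto t$. We need the following general facts.

\begin{itemize}
\item[(M1)] \emph{Representability} \cite{GS,AC}. The stack $\sM$ is a Deligne--Mumford log stack, proper over $\Aone$. Log morphisms $S_e\to\sM$ over $\Aone$ are the same as stable log maps over $S_e$.
\smallskip

\item[(M2)] \emph{The basic monoid} \cite[\S1, especially Rem.~1.18]{GS}. A point $p\in\sM_0$ determines a type on the dual graph of its domain, and cells $\sigma_V$ such that the generic point of the component $V$ maps to $O_{\sigma_V}$. Let $Q_p$ be the stalk at $p$ of the ghost sheaf of $\sM$. The polyhedron $P_p$ of homomorphisms $Q_p\to\QQ_{\ge0}$ sending $t$ to $1$ is the set of solutions of \eqref{additive} with $h_V\in\sigma_V$ and $\ell_E\ge0$. We regard its points as tropical curves by collapsing the edges of length zero. Its relative interior consists of the tropicalizations of the $S_e$-points over $p$, for varying $e$. The polyhedra of nearby points of $\sM_0$ are faces of $P_p$.
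\smallskip

\item[(M3)] \emph{The virtual class} \cite[\S5]{GS}, \cite[\S3]{KKa}. There is a virtual class of relative dimension $d$, compatible with restriction to the fibers $\sM_t$. The obstruction space for deforming a log map $f\colon C\to\cX$ together with its domain is the cokernel of
\[
H^1(C,T^{\log}_C)\longrightarrow H^1(C,f^*T^{\log}_{\cX/\Aone}).
\]
The open substack $U\subset\sM$ where this cokernel vanishes is log smooth over $\Aone$ of relative dimension $d$. On its central fiber $U_0$, the class $[\sM_0]^{\vir}$ restricts to the fundamental cycle.
\smallskip

\item[(M4)] \emph{Decomposition} \cite[Thm.~1.2]{ACGS}. There is a decomposition $[\sM_0]^{\vir}=\sum_\tau\gamma_\tau$, indexed by the tropical curves $\tau$ that cannot be deformed with their vertices staying in the same cells of $\cP$. The class $\gamma_\tau$ is pushed forward from a proper stack whose image consists of points $p$ with $\tau\in P_p$.
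\end{itemize}
We will not need the explicit formula for $\gamma_\tau$.

\subsection{The algebraic curve counts}\label{counts}
Let $\psi_i$ be the first Chern class of the cotangent line at $x_i$, and put $\alpha=\prod_{i\in I}\ev_i^*\alpha_i$. The log Gromov--Witten invariant of $\cX_t$ is
\[
\GW_t=\deg\Bigl(\prod_{i\in I^\circ}\psi_i^{s_i}\cdot\alpha\cap[\sM_t]^{\vir}\Bigr).
\]
By (M1) and (M3), it is the degree over $t$ of a one-cycle that is proper over $\Aone$, so it does not depend on $t$.

\begin{dfn}[{\cite[Def.~3.7]{MR}}]
Let ${}^{\ns}[\sM_0]^{\vir}$ be the sum of the $\gamma_\tau$ with $\tau$ non-superabundant. Using this class in place of $[\sM_0]^{\vir}$ defines the \textbf{non-superabundant part} ${}^{\ns}\GW$ of $\GW_0$. The \textbf{superabundant part} is ${}^{\mathrm{s}}\GW=\GW_0-{}^{\ns}\GW$.
\end{dfn}

\section{Proof of the correspondence theorem}

\subsection{From log curves to tropical curves}
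Let $C$ be a log curve over $S_e$, with normalized components $C_V$. Choose a local coordinate at each special point of each $C_V$. At a node $E$, the coordinates $z_\pm$ on the branches $E^\pm$ lift uniquely to sections of the log structure $\cM_C$ with
\[
z_-z_+=\kappa_E\,t^{\ell_E},\qquad\kappa_E\in\kk^*,\quad\ell_E\in\tfrac1e\ZZ_{>0}.
\]
By the structure theory of log curves \cite{FKa}, a log curve over $S_e$ is the same as a prestable marked curve with an arbitrary choice of these parameters. Rescaling $z_+$ or $z_-$ rescales $\kappa_E$, and an isomorphism of log curves over $S_e$ is an isomorphism of marked curves that respects the parameters.

A rational map $f_V\colon C_V\dashrightarrow T$ has an order in $N$ at each point of $C_V$. At the special point given by an edge $E$, it also has a leading coefficient $\lc_E(f_V)\in T$ with respect to the chosen coordinate.

\begin{lem}\label{maps}
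A log map $f\colon C\to\cX$ over $\Aone$ with contact orders $\Delta$ is equivalent to the following data:
\begin{enumerate}
\item a tropical curve on the dual graph of $C$, with lengths $\ell_E$ and positions $h_V\in\frac1eN$, each of whose edges maps into a cell of $\cP$;
\item rational maps $f_V\colon C_V\dashrightarrow T$, whose orders are the outgoing slopes at the special points and zero elsewhere, such that at each node
\begin{equation}\label{multiplicative}
\lc_E(f_{E^+})\,\lc_E(f_{E^-})^{-1}\,\kappa_E^{-v_E}=1.
\end{equation}
\end{enumerate}
A generic or special point of $C$ maps to $O_\sigma$, where $\sigma$ is the smallest cell containing the image of the corresponding vertex or edge.
\end{lem}

The curve in (1) is the \textbf{tropicalization} of $f$.

\begin{proof}
A log map to a toric variety is given by the pullbacks of the characters, which are sections of $\cM_C^{\gp}$. The only condition is that at each point of $C$, the characters regular on the chart of some cone pull back into $\cM_C$. The point then maps to the orbit of the smallest such cone. Since the pullback of $t$ is prescribed, $f$ is a global section of $N\otimes\cM_C^{\gp}$.

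Away from the special points, such a section has the form $t^{h_V}f_V$ on $C_V$. The germs of sections at a marking are the $t^hu\,z^v$, with $h\in\frac1eN$, $v\in N$, and $u$ a germ of a morphism to $T$. Here $v$ is the contact order. The germs at a node are the $t^hu\,z_-^v$, and these restrict on the two punctured branches to
\[
t^h\,u\,z_-^v\qquad\text{and}\qquad t^{h+\ell_Ev}\,\kappa_E^v\,u\,z_+^{-v}.
\]
A germ $u$ at a node is a pair of germs on the branches with the same value at the node. So the $t^{h_V}f_V$ extend over the node, necessarily uniquely, exactly when the two orders are opposite and \eqref{additive} and \eqref{multiplicative} hold. The slopes at a vertex sum to zero because principal divisors have degree zero.

Finally, a germ of $\cM_C^{\gp}$ defines an affine function on the corresponding vertex or edge, and it lies in $\cM_C$ exactly when this function is non-negative. The condition on cones therefore says that each edge maps into a cell.
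\end{proof}

Call an interior point of an edge a \textbf{break point} if the slope of the edge is not parallel to the smallest cell of $\cP$ containing the image of the point. There are finitely many break points, and a segment of an edge maps into a single cell exactly when its interior contains none. For a stable tropical curve $\Gamma$, let $\tG$ be obtained by making every break point a bivalent vertex of genus zero.

\begin{lem}\label{stable}
A log map over $S_e$ is stable if and only if its tropicalization is $\tG$ for some stable $\Gamma$. For $i\in I^\circ$, the class $\psi_i$ on $\sM_0$ is the pullback of the class $\overline\psi_i$ on $\Mbar_{g,I}$.
\end{lem}

\begin{proof}
A character $\chi^mt^a$ of $O_{\sigma_V}$ pulls back to $\chi^m(f_V)$. So $C_V$ is contracted exactly when all slopes at $V$ are parallel to $\sigma_V$. At a univalent vertex the slope is zero, and at a bivalent vertex the two slopes are opposite. Stability therefore means that no genus zero vertex is univalent and that every bivalent one becomes a break point when it is erased. There are no other break points, by Lemma~\ref{maps}(1). This proves the first claim.

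An edge of slope zero has no break points. So stabilizing the domain does not contract the component containing an interior marking, and it preserves the cotangent line there.
\end{proof}

\begin{lem}\label{unobstructed}
Every point of $\sM_0$ of non-superabundant type lies in $U_0$.
\end{lem}

\begin{proof}
Lift the point to a log map $f$ over some $S_e$. We have $T^{\log}_{\cX/\Aone}=N\otimes\mathcal O_\cX$, so the Serre dual of the map in (M3) is
\[
M\otimes H^0(C,\omega_C)\longrightarrow H^0(C,\omega_C\otimes\omega_C^{\log}),\qquad\eta\longmapsto\langle\eta,d\log f\rangle.
\]
Let $\eta$ lie in its kernel, and let $\eta_E\in M\otimes\kk$ be its residue on the branch $E^-$ of the node $E$. The $\eta_E$ form a cycle, by the residue theorem. On the same branch $d\log f$ has residue $v_E$, so the coefficient of $(dz_-/z_-)^2$ gives $\langle\eta_E,v_E\rangle=0$. All $\eta_E$ therefore vanish, by Lemma~\ref{dual} and because $\QQ\subset\kk$. Thus $\eta$ is regular on each $C_V\cong\PP^1$, and $\eta=0$.
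\end{proof}

Since $U$ is log smooth, the points $p$ with $Q_p\cong\NN$ form a dense open subset of $U_0$. These are the points for which $P_p$ is a single tropical curve. Near such a point $U$ is smooth, its log structure is generated by a local equation $r$ of a smooth divisor, and
\begin{equation}\label{local}
t=(\text{unit})\cdot r^{\mu}\qquad\text{for some }\mu\geq1.
\end{equation}
Let $W^\circ$ be a connected component of this open subset, with its reduced structure, and let $W$ be its closure in $\sM_0$. Then $W$ is proper and integral of dimension $d$. The exponent in \eqref{local} and the tropical curve are constant on $W^\circ$. We denote them by $\mu_W$ and $\tG_W$, with $\Gamma_W$ stable.

\begin{prop}\label{components}
We have ${}^{\ns}[\sM_0]^{\vir}=\sum\mu_W[W]$, summed over the $W$ for which $\Gamma_W$ is non-superabundant.
\end{prop}

\begin{proof}
The classes $[W\cap U_0]$ form a basis of $A_d(U_0)$. By (M3) and \eqref{local}, the restriction of $[\sM_0]^{\vir}$ has coefficients $\mu_W$ in this basis. By (M4), the restriction of $\gamma_\tau$ involves only the $W$ with $\tG_W\cong\tau$. Hence it equals $\sum_{\tG_W\cong\tau}\mu_W[W\cap U_0]$.

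If $\tau$ is non-superabundant, then so is the type of every $p$ with $\tau\in P_p$, by Lemma~\ref{dual}. By Lemma~\ref{unobstructed}, $\gamma_\tau$ is then represented by a $d$-cycle supported entirely in $U_0$. Thus $\gamma_\tau=\sum_{\tG_W\cong\tau}\mu_W[W]$ on all of $\sM_0$.
\end{proof}

\subsection{From tropical curves to log curves}
Let $\Gamma$ be rigid, and put $T_\Gamma=\prod_iT_{F_i}$. Let $\sigma_i$ be the smallest cell containing the image of the edge $E_i$ of $\tG$. Its relative interior lies in that of the facet $F_i$. So a log map $f$ with tropicalization $\tG$ determines a point
\[
\pi(f):=\bigl(\pi_{F_i}(f(x_i))\bigr)_i\in T_\Gamma.
\]
If $C_V$ is the component containing $x_i$, then $h_V\in F_i$. For $m\in L(F_i)^\perp$, the monomial $\chi^mt^{-m(F_i)}$ therefore pulls back to $\chi^m(f_V)$. Hence the $i$th entry of $\pi(f)$ is the image of $\lc_{E_i}(f_V)$ in $T_{F_i}$.

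\begin{prop}\label{count}
Let $C$ be a stable curve whose dual graph is identified with the graph of $\Gamma$, and let $y\in T_\Gamma$. Choose $e$ so that the positions and lengths of $\tG$ lie in $\frac1eN$ and $\frac1e\ZZ$. Consider stable log maps $f$ over $S_e$, with an isomorphism from the stabilized domain to $C$ under which the tropicalization is $\tG$, and with $\pi(f)=y$. There are exactly $|\det\Theta_\Gamma|$ such objects up to isomorphism, and they have no nontrivial automorphisms.
\end{prop}

\begin{proof}
The domain is obtained from $C$ by inserting a copy of $\PP^1$ for each break point. The inserted components form chains, which we orient like the edges of $\Gamma$, with the unbounded edges pointing outward. On each inserted component choose a coordinate $z$ with a pole at the incoming node and a zero at the other special point, and use $1/z$ and $z$ as local coordinates. By Lemmas~\ref{maps} and~\ref{stable}, we must count the parameters $\kappa$ and maps $f_V$ satisfying \eqref{multiplicative} and $\pi(f)=y$, modulo rescaling of the inserted components.

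Working along each chain from its start, we find exactly one rescaling that makes $\kappa=1$ at the incoming node of every inserted component. So there are no automorphisms, and we may count the data normalized in this way. On an inserted component the map is $az^v$, with leading coefficient $a$ at both ends. Equation \eqref{multiplicative} at the incoming node says that $a$ is the leading coefficient of the preceding component. Thus the chains carry no further data, and they pass leading coefficients along unchanged.

What remains is one parameter $\kappa_E\in\kk^*$ for each compact edge of $\Gamma$, at its last node, and one map $f_V$ for each vertex of $\Gamma$. Since $C_V\cong\PP^1$ and the slopes at $V$ sum to zero, there is a rational map $\phi_V$ with the required orders, and the others are $f_V=a_V\phi_V$ with $a_V\in T$. The conditions become
\[
a_{E^+}\,a_{E^-}^{-1}\,\kappa_E^{-v_E}=b_E\ \text{ in }T,\qquad a_{V_i}=b_iy_i\ \text{ in }T_{F_i},
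\]
where the constants $b_E$ and $b_i$ come from the leading coefficients of the $\phi_V$. The solutions $(a,\kappa)$ form a fiber of $\Theta_\Gamma\otimes\kk^*$. By Lemma~\ref{rigid}, this map is an isogeny of tori of degree $|\det\Theta_\Gamma|$.
\end{proof}

\subsection{The correspondence}
For a non-superabundant stable $\Gamma$, let
\[
\xi_\Gamma\colon\Mbar_\Gamma:=\prod_{V\in\Gamma^{[0]}}\Mbar_{0,\val(V)}\longrightarrow\Mbar_{g,I}
\]
be the gluing map. Its image $B_\Gamma$ is a closed stratum of dimension $\ov(\Gamma)$. If $G$ is the marked graph underlying $\Gamma$, then $\xi_\Gamma$ has degree $|\Aut(G)|$ onto the stack $B_\Gamma$ \cite[Ch.~XII, \S10]{ACG}.

\begin{thm}\label{cycles}
In $A_s(\Mbar_{g,I})$ we have
\[
\rho_*\bigl(\alpha\cap{}^{\ns}[\sM_0]^{\vir}\bigr)
=\sum_{\Gamma\ \mathrm{rigid}}\frac{|\det\Theta_\Gamma|}{|\Aut(\Gamma)|}\prod_{i\in I}w(F_i)\cdot\xi_{\Gamma*}[\Mbar_\Gamma].
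\]
\end{thm}

\begin{proof}
We expand the left side by Proposition~\ref{components}.

\emph{Step 1: only rigid curves contribute.} Fix $W$ with $\Gamma=\Gamma_W$ non-superabundant. By Lemma~\ref{maps}, $\ev_i(W^\circ)\subset O_{\sigma_i}$, where $\sigma_i$ is the smallest cell containing the image of the edge $E_i$ of $\tG$. Given toric resolutions $Y_i\to X_{\sigma_i}$, let $W'$ be the closure of $W^\circ$ in $W\times\prod_iY_i$. The map $W'\to W$ is proper and birational, so we may compute $\rho_*(\alpha\cap[W])$ on $W'$.

By Lemma~\ref{incidence}(1), this class vanishes unless $\sigma_i\subset A_i$ for all $i$. In that case $\Gamma$ satisfies $\A$, because $A_i$ is invariant under $\RR\Delta(i)$. Then $\dim B_\Gamma=\ov(\Gamma)\le s$ by Lemma~\ref{rigid}. The class is an $s$-cycle supported on $B_\Gamma$, so it vanishes unless $\Gamma$ is rigid.

\emph{Step 2: each contribution is a degree.} Suppose $\Gamma$ is rigid. The source and target of
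\[
(\rho,\pi)\colon W^\circ\longrightarrow B_\Gamma\times T_\Gamma
\]
both have dimension $d$, by \eqref{dimension}. Let $\delta_W$ be the degree of this map, which is zero if it is not dominant. For suitable $Y_i$ the map extends to $W'\to B_\Gamma\times\prod_i\PP^{c_i}$. Lemma~\ref{incidence}(2) and the projection formula give
\[
\rho_*(\alpha\cap[W])=\prod_iw(F_i)\cdot\delta_W\,[B_\Gamma].
\]
It remains to show, for each rigid $\Gamma$, that
\begin{equation}\label{degree}
\sum_{\Gamma_W\cong\Gamma}\mu_W\,\delta_W=\frac{|\Aut(G)|}{|\Aut(\Gamma)|}\,|\det\Theta_\Gamma|.
\end{equation}

\emph{Step 3: the degrees count log maps.} Choose $e$ as in Proposition~\ref{count} and divisible by all the $\mu_W$. We claim that the stable log maps over $S_e$ with tropicalization isomorphic to $\tG$ are exactly the $S_e$-points of $\sM$ lying over the $W^\circ$ with $\Gamma_W\cong\Gamma$. One inclusion is the definition of $\Gamma_W$. For the other, let $p$ underlie a map with tropicalization $\tG$. Then $p\in U_0$ by Lemma~\ref{unobstructed}. By (M2) and Lemma~\ref{stable}, every point in the relative interior of $P_p$ has the form $\tG'$, where $\Gamma'$ has the same type as $\Gamma$ and has its vertices in the same cells. So $\Gamma'$ solves \eqref{system}, and $\Gamma'=\Gamma$ by Lemma~\ref{rigid}. Hence $P_p$ is a point, which proves the claim.

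Now take a general $\kk$-point $(C,y)$ of $B_\Gamma\times T_\Gamma$. In characteristic zero, $\delta_W$ is the number of points in the fiber of $(\rho,\pi)$ over $(C,y)$, each weighted by the inverse order of its automorphism group. A point of this fiber is a point $p\in W^\circ$ with $\pi(p)=y$, together with an isomorphism $\rho(p)\cong C$. By \eqref{local}, $p$ has exactly $\mu_W$ lifts to $S_e$, since a lift sends $r$ to $c\,t^{1/\mu_W}$ with $c^{\mu_W}\in\kk^*$ prescribed.

The left side of \eqref{degree} is therefore the weighted number of stable log maps $f$ over $S_e$ with tropicalization isomorphic to $\tG$ and $\pi(f)=y$, together with an isomorphism from the stabilized domain to $C$. Each of these makes the dual graph of $C$ into a tropical curve isomorphic to $\Gamma$. There are $|\Aut(G)|/|\Aut(\Gamma)|$ such structures on the dual graph, and each accounts for $|\det\Theta_\Gamma|$ maps by Proposition~\ref{count}.
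\end{proof}

\begin{cor}\label{numbers}
We have ${}^{\ns}\GW=\sum_\Gamma\Mult(\Gamma)$, summed over the rigid curves that satisfy $\Psi$.
\end{cor}

\begin{proof}
By Lemma~\ref{stable} and the projection formula, ${}^{\ns}\GW$ is the degree of $\prod_i\overline\psi_i^{s_i}$ on the class in Theorem~\ref{cycles}. The string equation shows that the integral of $\prod_{i\in I_V^\circ}\overline\psi_i^{s_i}$ over $\Mbar_{0,\val(V)}$ is $\langle V\rangle$ if $\sum_{i\in I_V^\circ}s_i=\ov(V)$, and it is zero otherwise. So the integral over $\Mbar_\Gamma$ is $\prod_V\langle V\rangle$ if $\Gamma$ satisfies $\Psi$, and zero otherwise. This gives \eqref{mult}.
\end{proof}

Theorem~\ref{cycles} computes in the same way the non-superabundant invariant with any other insertion from $\Mbar_{g,I}$, and shows that it is independent of the adapted degeneration.

\begin{rmk}\label{twopoints}
The case excluded in \S\ref{statement} is $g=0$ and $\Delta=(wu,-wu)$ with $u$ primitive, which \cite[Rem.~4.16]{MR} also treats separately. The proof applies with $\Mbar_{g,I}$ replaced by a point. A tropical curve is now a line parallel to $u$. It has at least one break point, since no cell of $\cP$ contains a line. In Proposition~\ref{count} the whole domain is a chain. Normalizing every $\kappa$ to $1$ leaves one coefficient $a\in T$ and one rescaling $a\mapsto\lambda^{wu}a$, that is, a point of $(N/\ZZ u)\otimes\kk^*$ with $w$ automorphisms. The multiplicity of the line is thus $w(F_1)w(F_2)/w$ times the index of $N/\ZZ u\to N/L(F_1)\oplus N/L(F_2)$.
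\end{rmk}

\begin{rmk}\label{refine}
The general fiber $X$ is a toric modification of $X_\Sigma$. By \cite{AW}, the virtual class for $X$ pushes forward to the one for $X_\Sigma$. On both moduli spaces the interior $\psi$-classes come from $\Mbar_{g,I}$, by Lemma~\ref{stable} applied to the trivial degeneration. So the invariants of $X$ and $X_\Sigma$ agree whenever the incidence classes are pulled back from $X_\Sigma$. This is the case when the incidence conditions in $X_\Sigma$ meet all torus orbits properly.
\end{rmk}

\end{document}
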